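\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathcal{S}_q^{C_n}}
\newcommand{\A}{\mathcal{A}_{1,1}}
\newcommand{\Q}{Q_{2n}^{(N,k)}}

\newenvironment{web}
 {\begin{tikzpicture}[scale=.55,line width=.3mm,draw=blue!70!black,
   every node/.style={font=\scriptsize,text=black,inner sep=1.5pt},
   baseline={([yshift=-.6ex]current bounding box.center)}]}
 {\end{tikzpicture}}
\newcommand{\Merge}[2]{\begin{web}
 \draw (-.7,-.7) node[below]{$#1$}--(0,0)--(.7,-.7) node[below]{$#2$}
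       (0,0)--(0,.8) node[above]{$k+1$};\end{web}}
\newcommand{\Split}[2]{\begin{web}
 \draw (-.7,.7) node[above]{$#1$}--(0,0)--(.7,.7) node[above]{$#2$}
       (0,0)--(0,-.8) node[below]{$k+1$};\end{web}}
\newcommand{\Iweb}[3]{\begin{web}
 \draw (-.9,-1.2) node[below]{$#1$}--(0,-.5)--(.9,-1.2) node[below]{$#2$}
       (-.9,1.2) node[above]{$k$}--(0,.5)--(.9,1.2) node[above]{$1$}
       (0,-.5)--(0,.5) node[midway,right]{$#3$};\end{web}}
\newcommand{\Hweb}{\begin{web}
 \draw (-1.5,-1.2) node[below]{$1$}--(-.8,0)--(-1.5,1.2) node[above]{$k$}
       (1.5,-1.2) node[below]{$k$}--(.8,0)--(1.5,1.2) node[above]{$1$}
       (-.8,0)--(.8,0) node[midway,below]{$k-1$};\end{web}}
\newcommand{\Triweb}{\begin{web}
 \draw (-1,-1.3) node[below]{$k$}--(-1,1.3) node[above]{$k$}
       (-1,-.8)--(.1,0)--(-1,.8)
       (.1,0)--(1,0) node[midway,above]{$2$}
       (1.7,-1.3) node[below]{$1$}--(1,0)--(1.7,1.3) node[above]{$1$};
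 \node[left] at (-1,0) {$k-1$};
 \node at (-.3,.7) {$1$}; \node at (-.3,-.7) {$1$};\end{web}}
\newcommand{\Idweb}{\begin{web}
 \draw (-.4,-1.2) node[below]{$k$}--(-.4,1.2) node[above]{$k$}
       (.4,-1.2) node[below]{$1$}--(.4,1.2) node[above]{$1$};\end{web}}
\newcommand{\Strip}{\fill[yellow!25] (-2,-1.2) rectangle (2,1.2);
 \draw[black,thin] (-2,-1.2)--(2,-1.2) (-2,1.2)--(2,1.2);
 \draw[black,thin,dashed] (-2,-1.2)--(-2,1.2) (2,-1.2)--(2,1.2);}
\newcommand{\Wheel}[2]{\begin{web}\Strip
 \draw (-2,0)--(2,0) (0,-1.2)--(#1,0) ({-1*(#1)},0)--(0,1.2);
 \node at ({.3*(#1)},.33) {$#2$};
 \node at (-1.55,.33) {$k$}; \node at (1.55,.33) {$k$};\end{web}}
\newcommand{\Twist}{\begin{web}\Strip
 \draw (0,-1.2)..controls(0,0)and(-.8,0)..(-2,0)
       (2,0)..controls(.8,0)and(0,0)..(0,1.2);\end{web}}
\newcommand{\LoopP}{\begin{web}\Strip
 \draw (-2,0)--(-.25,0) (.25,0)--(2,0) (0,-1.2)--(0,1.2);
 \node at (1.3,.33) {$k$};\end{web}}
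\newcommand{\LoopM}{\begin{web}\Strip
 \draw (-2,0)--(2,0) (0,-1.2)--(0,-.25) (0,.25)--(0,1.2);
 \node at (1.3,.33) {$k$};\end{web}}

\title{A short proof of transparency in Type $C$ skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} Primary 57K31. Secondary 17B37.}

\begin{document}

\begin{abstract}
Higgins and Wu proved that, at roots of unity, Type $C$ analogues of the Chebyshev
polynomials give transparent elements of $Sp(2n)$ skein modules. We give a short proof
directly from the defining web relations. The braiding of a $1$-labeled strand with a
$k$-labeled strand comes from twisting two legs of one defining relation. The recursion
needed in the annulus then follows from an identity whose two sides depend on different
signs. No computer calculation is involved.
\end{abstract}

\maketitle

\tableofcontents

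\section{Introduction}

Webs are labeled graphs that describe maps between tensor products of fundamental
representations of a quantum group. Presentations of web categories were found by Kuperberg
in rank two \cite{Kup96}, by Cautis-Kamnitzer-Morrison in Type $A$ \cite{CKM14}, and by
Bodish-Elias-Rose-Tatham in Type $C$ \cite{BERT21}. Imposing the relations of such a
presentation on webs in a $3$-manifold gives a skein module, which is an algebra when the
manifold is a thickened surface.

These algebras acquire large centers at roots of unity. For $SL_2$, Bonahon-Wong \cite{BW16}
obtained central elements by threading Chebyshev polynomials along knots. L\^e \cite{Le15}
reproved this by a calculation in the annulus, and showed that the threaded knots are
transparent, in the sense that they can be moved through other strands. The annular method,
which also appears in work of Morton \cite{Mor02}, was applied to $SL_n$ by Bonahon-Higgins
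\cite{BH24} and to $Sp_{2n}$ by Higgins-Wu \cite{HW25}. Related commutation formulas in the
Kauffman skein of the annulus, with generic parameters, are due to Morton-Pokorny-Samuelson
and Pokorny \cite{MPS23,Pok21}.

The purpose of this paper is to simplify the proof of the theorem of Higgins-Wu.

\subsection{Main results}

We work over a commutative ring $\mathcal R$ with a unit $q$ for which the quantum integers
$[1],\dots,[n]$ are invertible. This is the setting of \cite{HW25}, except that $\mathcal R$
need not be a domain. The power fundamental polynomial $\Q\in\Z[f_1,\dots,f_n]$ expresses the
$k$-th fundamental character of the $N$-th power of a symplectic matrix in terms of the
fundamental characters of the matrix.

\begin{thm}[{\cite[Theorem 1.1]{HW25}}; Theorem \ref{main} below]
If $q^{2N}=1$, then $\Q$ is transparent for $1\le k\le n$. In particular, threading it along
a framed knot in a thickened oriented surface gives a central element of the Type $C_n$
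skein algebra.
\end{thm}

Like Higgins-Wu, we deduce the theorem from a recursion in the annulus. Let $l_k^+$ and
$l_k^-$ denote a $1$-labeled arc passing over and under a $k$-labeled core loop, and let $T$
denote an arc that winds once around the annulus.

\begin{thm}[Theorem \ref{recursion} below]\label{intro recursion}
There are central elements $X_k$, with $X_0=1$ and $X_{-1}=X_n=0$, such that
\[
l_k^{\pm}=X_k+(q^{\pm1}T+q^{\mp1}T^{-1})X_{k-1}+X_{k-2}\qquad(1\le k\le n).
\]
\end{thm}

This has the form of the branching rule for fundamental characters from $Sp_{2n}$ to
$Sp_{2n-2}\times Sp_2$. It says that moving the arc through the loops changes one eigenvalue
from $qT$ to $q^{-1}T$, and its inverse accordingly. When $q^{2N}=1$, the $N$-th powers of
the eigenvalues do not change.

The recursion, and the way it implies transparency, are due to \cite{HW25}. Almost all of the
work there goes into proving the recursion, in two steps, and we replace the arguments for
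both.

The first step is a formula for the crossing of strands labeled $1$ and $k$. In
\cite[Appendix A]{HW25} it is proved by an induction that reduces seven webs, using derived
relations and additional vertices from \cite{BERT21}, and that ends with coefficient
identities checked in Sage. We observe that the formula is just the defining relation
\eqref{e} composed with a crossing. Each term can be read off, and no induction on the formula
is needed.

In the second step, \cite{HW25} constructs the $X_k$ as annular versions of a tetravalent
vertex, and proves in turn that they are mirror symmetric, that they satisfy the recursion,
and that they are central. We get all of this from the single equation \eqref{separate}. Its
left side does not depend on a choice of left or right, and its right side does not depend on
a choice of over or under. We define $X_k$ to be the common value.

Apart from definitions, the only outside result that we use is the fundamental theorem on
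symmetric polynomials.

\section{Type C webs and skein modules}

\subsection{Type C webs}

Write $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, with $[0]=0$, and set
$c_k=[n-k]/[n-k+1]$ for $1\le k\le n$. Expanding $[k]=(q^k-q^{-k})/(q-q^{-1})$ for generic
$q$ gives
\begin{equation}\label{qints}
q^{\pm n}[k]+[n-k]=q^{\pm k}[n],\qquad
q^{\pm1}-c_k=\frac{q^{\pm(n-k+1)}}{[n-k+1]},\qquad
(q+q^{-1}-c_k)\,c_{k-1}=1,
\end{equation}
where $k\geq2$ in the last identity.

A \emph{$C_n$ web} is a graph, thickened to an oriented ribbon surface, with unoriented edges
labeled in $\{1,\dots,n\}$. Closed loops are allowed, and each internal vertex has one of the
forms
\[
m_k=\Merge{k}{1},\qquad m_k'=\Merge{1}{k},\qquad
s_k=\Split{k}{1},\qquad s_k'=\Split{1}{k}.
\]
Here $s_k$ and $s_k'$ are the half turns of $m_k'$ and $m_k$, and $m_1=m_1'$. Edges labeled
$0$ are erased, and a web with an edge labeled $n+1$ is zero. We consider webs in a thickened
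rectangle up to isotopy, and read them from bottom to top, so that $fg$ is $f$ stacked above
$g$.

Let $\cap$ and $\cup$ be the cap and cup labeled $1$. Let $h=s_1m_1$, and let $h^\perp$ be its
quarter turn. For $\ep=\pm1$, let $\beta_k^\ep\colon1\ot k\to k\ot1$ be the crossing in which
the strand from the lower left passes over the other if $\ep=1$, and under it if $\ep=-1$.

\begin{definition}[\cite{BERT21}]\label{relations}
The \emph{Type $C$ skein relations} are the following, together with their rotations, for
$1\le k\le n$ and $\ep=\pm1$:
\begin{gather}
\cap\,\cup=-[n](q^{n+1}+q^{-n-1}),\tag{a}\label{a}\\
m_1\,\cup=0,\tag{b}\label{b}\\
m_{k-1}'s_{k-1}'=[k]\,\id,\tag{c}\label{c}\\
m_k(m_{k-1}'\ot\id)=m_k'(\id\ot m_{k-1}),\tag{d}\label{d}\\
\Iweb{k}{1}{k+1}\;=\;\Triweb\;-\;c_k\Iweb{k}{1}{k-1}\;+\;\frac{[n-k]}{[n]}\;\Idweb\,,
\tag{e}\label{e}\\
\beta_1^\ep=q^{\ep}\,\id+\frac{q^{-\ep n}}{[n]}\,{\cup}\,{\cap}-h.\tag{f}\label{f}
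\end{gather}
\end{definition}

\begin{remark}
We have drawn \eqref{e} a quarter turn from its position in \cite{BERT21,HW25}. Relation
\eqref{f} is the case $k=1$ of \cite[Theorem 1.2]{HW25} and its mirror image. (Where it is
first displayed in the arXiv version of \cite{HW25}, the last two diagrams are interchanged by
a misprint.) The further relation imposed there, on crossings with higher labels, follows from
\eqref{c} and isotopy.
\end{remark}

\subsection{The braiding formula}

In this subsection we fix $\ep$ and write $\beta_k=\beta_k^\ep$ and $\sigma=\beta_1^\ep$. We
begin with the standard fact that twisting two legs of a vertex multiplies it by a scalar.

\begin{lemma}\label{twist}
We have $\cap\,\sigma=-q^{-\ep(2n+1)}\,\cap$. For $0\le k\le n$ we have
\[
m_k\beta_k=(-q^{-\ep})^k\,m_k'\qquad\text{and}\qquad\beta_ks_k'=(-q^{-\ep})^k\,s_k.
\]
\end{lemma}

\begin{proof}
Expanding $\sigma$ by \eqref{f} and applying \eqref{a}--\eqref{c} gives the first identity,
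and also $m_1\sigma=-q^{-\ep}m_1$. The last identity is the half turn of the middle one, which
is trivial for $k=0$ and $k=n$. So let $0<k<n$.

Define $M_j\colon1^{\ot j}\to j$ for $1\le j\le n$ by $M_1=\id$ and
$M_{j+1}=m_j(M_j\ot\id)$. By \eqref{d} and induction, we also have
$M_{j+1}=m_j'(\id\ot M_j)$. Thus $M_j$ can be drawn so that any chosen adjacent pair of strands
merges first. Hence $M_j\sigma_i=-q^{-\ep}M_j$, where $\sigma_i$ is $\sigma$ on strands $i$
and $i+1$. Sliding $M_k$ past the crossing, we find
\[
m_k\beta_k(\id\ot M_k)=M_{k+1}\sigma_k\cdots\sigma_1
=(-q^{-\ep})^k\,m_k'(\id\ot M_k).
\]
By \eqref{c}, $M_k$ has a right inverse, so we may cancel it.
\end{proof}

For a fixed $k$ with $1\le k\le n$, consider the following webs $1\ot k\to k\ot1$, indexed by
their internal edges:
\[
I_{k+1}=\Iweb{1}{k}{k+1},\qquad H_{k-1}=\Hweb,\qquad I_{k-1}=\Iweb{1}{k}{k-1}.
\]

\begin{thm}[{\cite[Theorem 1.2]{HW25}}]\label{braiding}
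For $1\le k\le n$ and $\ep=\pm1$,
\[
(-1)^k\beta_k^\ep=I_{k+1}-q^{\ep}H_{k-1}-(q^{-\ep}-c_k)\,I_{k-1}.
\]
\end{thm}

\begin{proof}
Name the rotated vertices
\[
u=(m_{k-1}\ot\id)(\id\ot\cup),\qquad d=(\id\ot\cap)(s_{k-1}\ot\id),\qquad
d'=(\cap\ot\id)(\id\ot s_{k-1}').
\]
Then $I_{k+1}=s_km_k'$, $\;H_{k-1}=(m_{k-1}'\ot\id)(\id\ot s_{k-1})$ and $I_{k-1}=ud'$. The
first two webs on the right of \eqref{e} are
$(m_{k-1}\ot\id)(\id\ot h^\perp)(s_{k-1}\ot\id)$ and $ud$.

A quarter turn of \eqref{f} gives
$h^\perp=q^\ep\,{\cup}\,{\cap}+\frac{q^{-\ep n}}{[n]}\id-\sigma^{-1}$. Substitute this in
\eqref{e}. By \eqref{c} and the first identity of \eqref{qints}, the result is
\begin{equation}\label{ecross}
s_km_k=q^{-\ep k}\,\id-(m_{k-1}\ot\id)(\id\ot\sigma^{-1})(s_{k-1}\ot\id)+(q^\ep-c_k)\,ud.
\end{equation}
We compose \eqref{ecross} on the right with $\beta_k$ and evaluate each term by Lemma
\ref{twist}. The left side becomes $(-q^{-\ep})^kI_{k+1}$. In the last two terms we slide the
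vertex past the crossing:
\[
(s_{k-1}\ot\id)\beta_k=(\id\ot\sigma)(\beta_{k-1}\ot\id)(\id\ot s_{k-1}).
\]
In the middle term $\sigma$ cancels $\sigma^{-1}$, leaving
$(m_{k-1}\beta_{k-1}\ot\id)(\id\ot s_{k-1})=(-q^{-\ep})^{k-1}H_{k-1}$. In the last term
$\sigma$ meets the cap, and
\begin{align*}
d\beta_k&=-q^{-\ep(2n+1)}(\id\ot\cap)(\beta_{k-1}\ot\id)(\id\ot s_{k-1})\\
&=-q^{-\ep(2n+1)}(\cap\ot\id)\bigl(\id\ot(\beta_{k-1})^{-1}s_{k-1}\bigr)
=(-1)^kq^{\ep(k-2n-2)}\,d',
\end{align*}
where the second equality slides the cap across the $(k-1)$-labeled strand. Multiplying
through by $(-q^\ep)^k$ gives
\[
I_{k+1}=(-1)^k\beta_k+q^\ep H_{k-1}+q^{-2\ep(n-k+1)}(q^\ep-c_k)\,I_{k-1}.
\]
The last coefficient equals $q^{-\ep}-c_k$ by the second identity of \eqref{qints}.
\end{proof}

Equation \eqref{ecross} is a web form of the known recursions for the antisymmetrizers of the
BMW algebra; compare \cite{HS99}, and Shelley's recursion for symmetrizers in
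\cite[Section 2.6]{MPS23}.

\subsection{Type C skein modules}

\begin{definition}
For an oriented $3$-manifold $M$, the \emph{skein module} $\Sk(M)$ is the free
$\mathcal R$-module on isotopy classes of closed $C_n$ webs in $M$, modulo the relations of
Definition \ref{relations} applied in balls. For an oriented surface $\Sigma$, superposition
makes $\Sk(\Sigma\times(0,1))$ an algebra, the \emph{skein algebra} $\Sk(\Sigma)$.
\end{definition}

Theorem \ref{braiding} was derived from these relations and isotopy, so it holds in any ball
in $M$.

\section{Type C power fundamental polynomials}

For $r\ge0$, define Laurent polynomials $F_{k,r}$ in $\lambda_1,\dots,\lambda_r$ by
\begin{equation}\label{gen}
\sum_{k\in\Z}F_{k,r}\,t^k=(1-t^2)\prod_{i=1}^r(1+\lambda_it)(1+\lambda_i^{-1}t).
\end{equation}
Thus $F_{k,r}=E_k-E_{k-2}$, where $E_k$ is the $k$-th elementary symmetric polynomial in
$\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}$. For $1\le k\le r$ these are the fundamental
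characters of $Sp_{2r}$. Let $\Lambda_r\subset\Z[\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}]$ be
the subring invariant under permuting the variables and under inverting any of them. We need
the following classical facts.

\begin{lemma}\label{characters}
The ring $\Lambda_r$ is the polynomial ring over $\Z$ on $F_{1,r},\dots,F_{r,r}$. Moreover,
\begin{equation}\label{branch}
F_{k,n}=F_{k,n-1}+(\lambda_n+\lambda_n^{-1})F_{k-1,n-1}+F_{k-2,n-1},
\end{equation}
with $F_{0,n-1}=1$ and $F_{-1,n-1}=F_{n,n-1}=0$.
\end{lemma}

\begin{proof}
The ring $\Lambda_r$ consists of the symmetric polynomials in
$\mu_i=\lambda_i+\lambda_i^{-1}$, so it is freely generated by the elementary symmetric
polynomials $e_1(\mu),\dots,e_r(\mu)$. The right side of \eqref{gen} equals
$(1-t^2)\sum_je_j(\mu)\,t^j(1+t^2)^{r-j}$. Hence, for $k\le r$, the element $F_{k,r}$ is
$e_k(\mu)$ plus an integer combination of the $e_j(\mu)$ with $j<k$. This proves the first
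claim.

Splitting off the factor $i=n$ in \eqref{gen} gives \eqref{branch}. For $r=n-1$, the
polynomial \eqref{gen} has degree $2n$ and changes sign when its coefficients are reversed, so
its middle coefficient $F_{n,n-1}$ is zero.
\end{proof}

\begin{definition}\label{defQ}
For $N\geq 1$ and $1\le k\le n$, the \emph{power fundamental polynomial}
$\Q\in\Z[f_1,\dots,f_n]$ is the unique polynomial with
\[
\Q(F_{1,n},\dots,F_{n,n})=F_{k,n}(\lambda_1^N,\dots,\lambda_n^N).
\]
\end{definition}

This is the polynomial of \cite{HW25}. There it is written as the difference of the two Type
$A$ polynomials that express $E_k(\lambda^N)$ and $E_{k-2}(\lambda^N)$ in terms of the $E_i$,
after the substitution $E_i=E_{2n-i}=F_{i,n}+F_{i-2,n}+\cdots$ for $i\le n$. That difference
satisfies the equation above by construction.

\section{Annular webs and transparent elements}

\subsection{Calculations in the annulus}

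We draw the annulus $\mathbb A=S^1\times[0,1]$ as a rectangle with its vertical sides
identified, and mark the midpoints of the bottom and top sides. Let $\A$ be the skein module
of webs in the thickened annulus with one $1$-labeled endpoint at each marked point. Placing
annuli end to end makes $\A$ an algebra, whose unit is the vertical arc.

\begin{notation}
In the following elements of $\A$, unlabeled edges carry the label $1$:
\begin{gather*}
l_k^+=\LoopP,\qquad l_k^-=\LoopM,\qquad T=\Twist,\\[1ex]
W_k^+=\Wheel{.9}{k+1},\qquad W_k^-=\Wheel{-.9}{k+1}.
\end{gather*}
Going from bottom to top, $T$ winds once to the left. The edge labeled $k+1$ is traversed
leftward in $W_k^+$ and rightward in $W_k^-$. We put $w_k^\pm=(-1)^kW_k^\pm$ for
$0\le k\le n$, so that $w_0^\pm=1$ and $w_n^\pm=0$.
\end{notation}

The element $T$ is invertible, with inverse its mirror image. It is central, because
multiplying a web by $T$ on either side applies a Dehn twist to it. Each $l_k^\pm$ is central
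too, because the loop slides under or over any web.

\begin{lemma}\label{closure}
For $1\le k\le n$ and all signs $\ep,\eta$,
\begin{equation}\label{four}
l_k^\ep-q^\ep\,Tw_{k-1}^+-q^{-\ep}\,T^{-1}w_{k-1}^-
=w_k^\eta-c_k\,T^{-\eta}w_{k-1}^{-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Close a web $1\ot k\to k\ot1$ in $\mathbb A$ by joining its $1$-labeled legs to the marked
points, and running its two $k$-labeled legs out to the left and right sides. The closure of
$\beta_k^\ep$ is $l_k^\ep$, and that of $I_{k+1}$ is $W_k^+$. The closures of $H_{k-1}$ and
$I_{k-1}$ are, respectively,
\[
\Wheel{-.9}{k-1}=T\,W_{k-1}^+\qquad\text{and}\qquad\Wheel{.9}{k-1}=T^{-1}W_{k-1}^-.
\]
To see these two equalities, follow the path from bottom to top through the edge labeled $k$.
It winds once to the left in the first picture, and once to the right in the second. The
closure of Theorem \ref{braiding} is therefore \eqref{four} for $\eta=+1$.

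Now turn the thickened annulus over, rotating it about the vertical arc and reversing the
orientation of the ribbons. On diagrams, this exchanges left with right and over with under.
It takes each of \eqref{a}--\eqref{f} to itself or to a rotation of itself, so it defines an
$\mathcal R$-algebra automorphism of $\A$. This automorphism exchanges $l_k^+$ with $l_k^-$,
$w_k^+$ with $w_k^-$, and $T$ with $T^{-1}$. It thus takes \eqref{four} for $(-\ep,+1)$ to
\eqref{four} for $(\ep,-1)$.
\end{proof}

\begin{thm}\label{recursion}
There are central elements $X_{-1},X_0,\dots,X_n\in\A$, with $X_0=1$ and $X_{-1}=X_n=0$, such
that for $1\le k\le n$ and both signs $\ep$,
\begin{equation}\label{rec}
l_k^\ep=X_k+(q^\ep T+q^{-\ep}T^{-1})X_{k-1}+X_{k-2}.
\end{equation}
\end{thm}

\begin{proof}
We construct the $X_k$ inductively, so that in addition
\begin{equation}\label{wX}
w_k^\eta=X_k+c_k\,T^{-\eta}X_{k-1}\qquad\text{for both signs }\eta.
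\end{equation}
This holds for $k=0$ with $X_0=1$, $X_{-1}=0$, and the convention $c_0=0$.

Let $1\le k\le n$, and substitute \eqref{wX} for $w_{k-1}^\pm$ in \eqref{four}. After moving
them to the left, the terms in $X_{k-2}$ add up to $-(q+q^{-1}-c_k)c_{k-1}X_{k-2}$. This
equals $-X_{k-2}$, by \eqref{qints} if $k\ge2$ and trivially if $k=1$. So
\begin{equation}\label{separate}
l_k^\ep-(q^\ep T+q^{-\ep}T^{-1})X_{k-1}-X_{k-2}\;=\;w_k^\eta-c_k\,T^{-\eta}X_{k-1}.
\end{equation}
The left side does not involve $\eta$ and the right side does not involve $\ep$. Hence both
sides are independent of both signs, and we define $X_k$ to be their common value. Then
\eqref{rec} and \eqref{wX} hold. The left side shows that $X_k$ is central. The right side
shows that $X_n=0$, because $w_n^\eta=0$ and $c_n=0$.
\end{proof}

\subsection{Threading and transparency}

\begin{definition}
Let $K$ be a framed knot in $M$. Threading the monomial $f_1^{i_1}\cdots f_n^{i_n}$ along $K$
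means taking parallel copies of $K$ in the framing direction, of which $i_k$ are labeled $k$.
Extending linearly defines $K^{[P]}\in\Sk(M)$ for $P\in\mathcal R[f_1,\dots,f_n]$.

The polynomial $P$ is \emph{transparent} if $K_1^{[P]}\cup W=K_2^{[P]}\cup W$ in $\Sk(M)$ for
every oriented $3$-manifold $M$, every web $W$ in $M$, and all framed knots $K_1,K_2$ that are
disjoint from $W$ and isotopic in $M$. The isotopy may cross $W$.
\end{definition}

The next lemma is the usual reduction to the annulus \cite{Le15,BH24,HW25}.

\begin{lemma}\label{reduce}
If $P(l_1^+,\dots,l_n^+)=P(l_1^-,\dots,l_n^-)$ in $\A$, then $P$ is transparent.
\end{lemma}

\begin{proof}
By general position, it is enough to treat one passage of a knot $K$ through an edge of $W$,
say with label $j$. By \eqref{c}, this edge equals $([1]\cdots[j])^{-1}$ times a web that
splits into $j$ parallel strands labeled $1$ and then merges again. Crossing these strands one
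at a time, we may assume that $j=1$.

At the moment of passage, $K$ is the core of a thickened annulus, framed along the annulus,
which meets $W$ in the vertical arc. Replacing this arc by other webs defines a linear map
$\A\to\Sk(M)$. It sends the two elements $P(l_1^\pm,\dots,l_n^\pm)$ to $K^{[P]}\cup W$ before
and after the passage.
\end{proof}

\begin{thm}\label{main}
Suppose that $q^{2N}=1$. Then $\Q$ is transparent for $1\le k\le n$. Consequently, for every
oriented surface $\Sigma$ and framed knot $K\subset\Sigma\times(0,1)$, the element $K^{[\Q]}$
is central in $\Sk(\Sigma)$.
\end{thm}

\begin{proof}
The ring $\Lambda_{n-1}$ is a polynomial ring by Lemma \ref{characters}, and $T$ and the $X_j$
are central. So for each sign $\ep$ there is a ring homomorphism
\[
\varphi^\ep\colon\Lambda_{n-1}[\lambda_n^{\pm1}]\to\A,\qquad
F_{j,n-1}\mapsto X_j\quad(1\le j\le n-1),\qquad\lambda_n\mapsto q^\ep T.
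\]
The equality $\varphi^\ep(F_{j,n-1})=X_j$ also holds for $j=-1,0,n$. Comparing \eqref{branch}
with \eqref{rec} gives $\varphi^\ep(F_{j,n})=l_j^\ep$ for $1\le j\le n$. By Definition
\ref{defQ},
\[
\Q(l_1^\ep,\dots,l_n^\ep)=\varphi^\ep\bigl(F_{k,n}(\lambda_1^N,\dots,\lambda_n^N)\bigr).
\]
The argument of $\varphi^\ep$ lies in the subring $\Lambda_{n-1}[\lambda_n^{\pm N}]$. The maps
$\varphi^+$ and $\varphi^-$ agree on this subring, since $(qT)^N=(q^{-1}T)^N$. Lemma
\ref{reduce} now shows that $\Q$ is transparent.

In $\Sigma\times(0,1)$, a vertical isotopy carries $K$ from above any given web to below it.
Hence $K^{[\Q]}$ commutes with every web.
\end{proof}

\end{document}
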